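\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}

\title{A Short Proof of Strong Order $1/2$ for the Transformation Method for SDEs with Discontinuous Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leobacher and Sz\"olgyenyi proved that a scalar SDE with piecewise Lipschitz drift has a unique strong solution, and that a transformed Euler--Maruyama scheme approximates it with order $1/2$, if the diffusion coefficient is Lipschitz and non-zero at the discontinuities. We give a shorter proof, in which the transform is determined by a Lipschitz interpolant of the drift and is automatically invertible. The argument includes their original scheme and extends to certain drifts that are only measurable.
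\end{abstract}

\section{Introduction}

The subject of this note is the scalar stochastic differential equation (SDE)
\begin{align}\label{eq:SDE}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t\,,\qquad X_0=x_0\,,
\end{align}
where $\mu$ is Lipschitz between finitely many points, and $\sigma$ is Lipschitz and non-zero at these points. Both coefficients may be unbounded, and $\sigma$ may vanish elsewhere.

The classical way to treat an irregular drift is to remove it by a change of variables, see Zvonkin \cite{Z74}. In dimension one this is done by the scale function, whose derivative is $\exp(-2\int\mu/\sigma^2)$. It is used by Ngo and Taguchi \cite{NT17} for error estimates, and locally by Leobacher, Sz\"olgyenyi, and Thonhauser \cite{LST15} for degenerate systems. In our setting, however, the scale function need not exist, and when it does, it need not be bi-Lipschitz.

Leobacher and Sz\"olgyenyi \cite{LS16} therefore remove only the jumps. They construct a map $g$ such that $g(X)$ solves an SDE with Lipschitz coefficients, apply the Euler--Maruyama scheme to that SDE, and transform back. This gives existence, uniqueness, and their main theorem, convergence with strong order $1/2$ \cite[Theorem 3.1]{LS16}. Their $g$ is a spline with ten cubic pieces for each jump. The simplest proof known to us is their later one in \cite[Section 2]{LS17}, where the spline is replaced by a sum of bump functions. There one bounds the width of the bumps to make $g$ invertible, fits their coefficients to the jumps, and then checks that each transformed coefficient is Lipschitz. M\"uller-Gronbach and Yaroslavtseva \cite{MY20} combine the same transform with occupation time estimates to obtain order $1/2$ for the untransformed scheme, which is a harder result.

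We keep the strategy of \cite{LS16}, but choose the new drift before the transform. Linear interpolation of $\mu$ across its discontinuities gives a Lipschitz function $b$, and we let $g$ be the scale function of the difference $\mu-b$. Then
\begin{align}\label{eq:key}
dg(X_t)=g'(X_t)\big(b(X_t)\,dt+\sigma(X_t)\,dW_t\big)\,.
\end{align}
No spline or bump function has to be designed. Since $g'$ is an exponential, invertibility needs no smallness condition. The jumps cancel without being computed, and one estimate handles both coefficients in \eqref{eq:key}. Jump sizes enter only if one wants $g$ in closed form: a short additional check shows that the transforms of \cite{LS16,LS17} are also of this type, for other choices of $b$.

Removing only part of a drift is a known idea. Neuenkirch and Sz\"olgyenyi \cite{NS21} use the scale function of an integrable part of the drift for additive noise. Closest to our argument, Aryasova, Pilipenko, and Roelly \cite{APR20} replace an irregular drift term by an intermediate Lipschitz one in their study of synchronization. For multidimensional versions see Yuan and Zhang \cite{YZ19} and Galeati \cite{G23}. Our contribution is to observe that the remainder can be supported where $\sigma\ne0$, so that this idea proves the theorem of \cite{LS16} in full and also accounts for the explicit transforms.

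Section \ref{sec:ex} contains the transform and the existence and uniqueness theorem. Section \ref{sec:num} gives the order of convergence, including for the original scheme. Section \ref{sec:examples} has examples, among them a transform with only one cubic piece for each jump.

\section{Existence and uniqueness}\label{sec:ex}

Throughout, $W$ is a standard Brownian motion on a filtered probability space satisfying the usual conditions, and $x_0\in\R$ and $\xi_1<\dots<\xi_m$ are fixed. Uniqueness means pathwise uniqueness.

\begin{definition}
A function $f:\R\to\R$ is \emph{piecewise Lipschitz} if it is Lipschitz on each component of $\R\setminus\{\xi_1,\dots,\xi_m\}$. The values $f(\xi_k)$ are arbitrary.
\end{definition}

The following hypotheses are those of \cite{LS16}.

\begin{assumption}\label{ass}
The drift $\mu$ is piecewise Lipschitz, $\sigma$ is Lipschitz on $\R$, and $\sigma(\xi_k)\ne0$ for $k=1,\dots,m$.
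\end{assumption}

We use the same three classical facts as \cite{LS16,LS17}.
\begin{enumerate}
\item[(F1)] An SDE with Lipschitz coefficients and deterministic initial value has a unique global strong solution $Z$ \cite[Chapter 5, Theorems 2.5 and 2.9]{KS91}.
\item[(F2)] For $T>0$, its Euler--Maruyama approximation $\bar Z_0,\dots,\bar Z_n$ with step size $\delta=T/n$ satisfies $\E(\max_{j\le n}|Z_{j\delta}-\bar Z_j|^2)\le C\delta$, with $C$ independent of $n$ \cite[Chapter 2, Theorem 7.3]{M07}.
\item[(F3)] It\^o's formula for real continuous semimartingales holds for every $f\in C^1(\R)$ with Lipschitz derivative. For $f''$ one may take any bounded Borel function that agrees almost everywhere with the derivative of $f'$ \cite[Chapter VI, Theorem 1.5 and Corollary 1.6]{RY99}.
\end{enumerate}

\begin{lemma}\label{lem:split}
Under Assumption \ref{ass} there are a Lipschitz function $b$ and a bounded Borel function $q$ with compact support such that
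\begin{align}\label{eq:split}
\mu(x)=b(x)+\sigma^2(x)q(x)\qquad\text{for all }x\in\R\,.
\end{align}
\end{lemma}

\begin{proof}
Take $\varepsilon>0$ such that $\sigma$ has no zero in $K=\bigcup_k[\xi_k-\varepsilon,\xi_k+\varepsilon]$. Put $b=\mu$ outside $K$, and on each component of $K$ let $b$ be the affine function that agrees with $\mu$ at the endpoints. Then $b$ is Lipschitz on each of finitely many closed intervals covering $\R$, hence on $\R$ by the triangle inequality. Put $q=(\mu-b)/\sigma^2$ on $K$ and $q=0$ elsewhere. This function is bounded because $\mu$, $b$, and $1/\sigma^2$ are bounded on $K$.
\end{proof}

We call any pair $(b,q)$ with the properties stated in Lemma \ref{lem:split} a \emph{splitting}. A \emph{transform} for this splitting is a function $g:\R\to\R$ with
\begin{align}\label{eq:g}
g'(x)=\exp\Big(-2\int_{-\infty}^x q(y)\,dy\Big)\,.
\end{align}

\begin{proposition}\label{prop:g}
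Every transform $g$ has an inverse $h\in C^1(\R)$, and
\begin{enumerate}
\item $g$, $h$, $g'$, and $h'=(1/g')\circ h$ are Lipschitz;
\item $g''=-2qg'$ and $h''=\big(2q/(g')^2\big)\circ h$ almost everywhere;
\item $(fg')\circ h$ is Lipschitz whenever $f:\R\to\R$ is Lipschitz.
\end{enumerate}
\end{proposition}

\begin{proof}
The exponent in \eqref{eq:g} is bounded and Lipschitz. So $g'$ and $1/g'$ are positive, bounded, and Lipschitz, which gives the inverse and item 1. Almost everywhere their derivatives are $-2qg'$ and $2q/g'$. Item 2 follows by the chain rule, since the Lipschitz map $g$ sends null sets to null sets. Finally, $fg'$ is locally Lipschitz with derivative $(f'-2qf)g'$ almost everywhere. This is bounded because $q$ is bounded and has compact support. Hence $fg'$ is Lipschitz, and so is $(fg')\circ h$.
\end{proof}

\begin{theorem}\label{th:ex}
Let Assumption \ref{ass} hold. Take any splitting $(b,q)$ with transform $g$, and put $\tilde\mu=(bg')\circ h$ and $\tilde\sigma=(\sigma g')\circ h$. Then
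\begin{align}\label{eq:Z}
dZ_t=\tilde\mu(Z_t)\,dt+\tilde\sigma(Z_t)\,dW_t\,,\qquad Z_0=g(x_0)\,,
\end{align}
has Lipschitz coefficients and a unique global strong solution $Z$. The process $h(Z)$ is the unique global strong solution of \eqref{eq:SDE}.
\end{theorem}

\begin{proof}
The first assertion is item 3 of Proposition \ref{prop:g} together with (F1). Put $X=h(Z)$. By (F3), with the version of $h''$ from item 2,
\begin{align*}
dX_t&=\frac{dZ_t}{g'(X_t)}+\frac{q(X_t)}{g'(X_t)^2}\,\tilde\sigma^2(Z_t)\,dt
=(b+\sigma^2q)(X_t)\,dt+\sigma(X_t)\,dW_t\,.
\end{align*}
So $X$ solves \eqref{eq:SDE}. Conversely, if $Y$ solves \eqref{eq:SDE}, then (F3) gives
\begin{align*}
dg(Y_t)=g'(Y_t)\big((\mu-\sigma^2q)(Y_t)\,dt+\sigma(Y_t)\,dW_t\big)\,.
\end{align*}
As $\mu-\sigma^2q=b$, the process $g(Y)$ solves \eqref{eq:Z}. Hence $g(Y)=Z$, that is, $Y=X$.
\end{proof}

\section{Numerical scheme}\label{sec:num}

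Fix $T>0$ and a positive integer $n$, and let $\delta=T/n$. With the notation of Theorem \ref{th:ex}, the method of \cite{LS16} starts from $\bar Z_0=g(x_0)$ and computes
\begin{align}\label{eq:scheme}
\bar Z_{j+1}=\bar Z_j+\tilde\mu(\bar Z_j)\,\delta+\tilde\sigma(\bar Z_j)\big(W_{(j+1)\delta}-W_{j\delta}\big)\,,\qquad \bar X_j=h(\bar Z_j)\,.
\end{align}

\begin{theorem}\label{th:conv}
Let Assumption \ref{ass} hold and let $X$ solve \eqref{eq:SDE}. For every splitting and transform there is a constant $C$, independent of $n$, such that
\begin{align*}
\Big(\E\max_{0\le j\le n}|X_{j\delta}-\bar X_j|^2\Big)^{1/2}\le C\delta^{1/2}\,.
\end{align*}
In particular, $\big(\E|X_T-\bar X_n|^2\big)^{1/2}\le C\delta^{1/2}$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:ex} we have $|X_{j\delta}-\bar X_j|\le\|h'\|_\infty|Z_{j\delta}-\bar Z_j|$, and (F2) applies to \eqref{eq:Z}.
\end{proof}

Evaluating the transform obtained by interpolation will in general require quadrature. For a closed form one can prescribe $g$ and read off the splitting. The condition for this is the jump relation of \cite{LS16}. A piecewise Lipschitz function $f$ has one-sided limits by uniform continuity, so we may write
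\[
[f]_k=f(\xi_k+)-f(\xi_k-)\,,\qquad a_k=-\frac{2[\mu]_k}{\sigma^2(\xi_k)}\,.
\]

\begin{proposition}\label{prop:explicit}
Let Assumption \ref{ass} hold. Suppose that $g'(x)=1+\int_{-\infty}^xg''(y)\,dy$ is positive, where $g''$ is piecewise Lipschitz with compact support, and that
\begin{align}\label{eq:jump}
[g''/g']_k=a_k\,,\qquad k=1,\dots,m\,.
\end{align}
Then $g$ is a transform for a splitting $(b,q)$ such that $bg'=\mu g'+\frac12\sigma^2g''$ outside $\{\xi_1,\dots,\xi_m\}$.
\end{proposition}

\begin{proof}
Outside $\{\xi_1,\dots,\xi_m\}$ put $q=-g''/(2g')$ and $b=\mu-\sigma^2q$. Since $\sigma^2/g'$ is locally Lipschitz and $g''$ has compact support, $b$ is piecewise Lipschitz. Moreover, $[b]_k=[\mu]_k+\frac12\sigma^2(\xi_k)a_k=0$. So $b$ extends continuously to $\R$, and the extension is Lipschitz by the triangle inequality. Define $q(\xi_k)$ by \eqref{eq:split}, which is possible as $\sigma(\xi_k)\ne0$. Then $(b,q)$ is a splitting, and integrating $(\log g')'=-2q$ gives \eqref{eq:g}.
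\end{proof}

\paragraph{The original scheme.}
We recall the definition of $g$ in \cite{LS16}. Let $S:[0,2]\to\R$ be the broken line through
\[
(0,1)\,,\quad(\tfrac12,-\tfrac12)\,,\quad(1,0)\,,\quad(\tfrac54,-\tfrac23)\,,\quad(\tfrac74,\tfrac23)\,,\quad(2,0)\,.
\]
One sets $g''(\xi_k\pm\ell_k^\pm t)=\pm\frac12a_kS(t)$ for $0<t\le2$, and $g''=0$ and $g'=1$ away from these intervals. The widths $\ell_k^\pm>0$ are taken so small that the intervals do not overlap and $|g'-1|<1$. As $S(2)=0$, the function $g''$ is piecewise Lipschitz. As $\int_0^2S(t)\,dt=0$ and $S(0)=1$, we have $g'(\xi_k)=1$ and $[g'']_k=a_k$. Thus Proposition \ref{prop:explicit} applies.

The transformed drift in \cite{LS16} is $(\mu g'+\frac12\sigma^2g'')\circ h$, taken continuous at the points $g(\xi_k)$ as in the proof there. By Proposition \ref{prop:explicit} it equals our $\tilde\mu$. So \eqref{eq:scheme} is the scheme of \cite{LS16}, and Theorems \ref{th:ex} and \ref{th:conv} contain both theorems of that paper. The one-dimensional transform of \cite{LS17} also has $g'(\xi_k)=1$ and $[g'']_k=a_k$, and is covered in the same way.

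\section{Examples}\label{sec:examples}

Nothing above requires $g$ to return to the identity after a jump. This leaves room for a simpler closed form.

\begin{example}[One cubic piece for each jump]\label{ex:cubic}
For any $\varkappa\in(0,1]$ let
\[
g'=p_1\cdots p_m\,,\qquad
p_k(x)=1+a_k\int_0^{(x-\xi_k)^+}\Big(1-\frac{|a_k|u}{\varkappa}\Big)^{+}du\,.
\]
We have $|p_k-1|\le\varkappa/2$, so $g'>0$. The derivative $p_k'$ has compact support, is Lipschitz on either side of $\xi_k$, and jumps there by $a_k$. Since $p_k(\xi_k)=1$ and $g''/g'=\sum_kp_k'/p_k$, Proposition \ref{prop:explicit} applies.

Now take $\varkappa$ so small that the intervals $[\xi_k,\xi_k+\varkappa/|a_k|]$ with $a_k\ne0$ are disjoint. Then $g$ is a cubic polynomial on each of them and affine on the remaining intervals. Hence $h$ can be written in radicals, as in \cite{LS16}, and the scheme needs neither quadrature nor numerical inversion. Also, $g'$ and $h'$ tend uniformly to $1$ as $\varkappa\to0$.
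\end{example}

Next we compare the two constructions on the first test equation of \cite{LS16}.

\begin{example}
Let $dX_t=-\sign(X_t)\,dt+dW_t$. Interpolation on $[-1,1]$ gives $b(x)=-x$ on that interval, and
\[
q(x)=-\sign(x)(1-|x|)^+\,,\qquad g'(x)=\exp\Big(-\big((1-|x|)^+\big)^2\Big)\,.
\]
Example \ref{ex:cubic}, with $a_1=4$ and $\varkappa=1$, gives instead
\[
g(x)=\begin{cases}
x\,,&x\le0\,,\\
x+2x^2-\frac83x^3\,,&0<x\le\frac14\,,\\
\frac32x-\frac1{24}\,,&x>\frac14\,.
\end{cases}
\]
On these three intervals $\tilde\mu(g(x))$ equals $1$, $1-12x+8x^2$, and $-\frac32$, respectively.
\end{example}

The proofs of Theorems \ref{th:ex} and \ref{th:conv} use only that $\sigma$ is Lipschitz and that a splitting exists. Both theorems therefore hold beyond Assumption \ref{ass}.

\begin{example}[Measurable drift]
Let $b$ and $\sigma$ be Lipschitz, and let $\mu=b+r$, where $r$ is a bounded Borel function vanishing outside a compact set on which $\sigma$ has no zero. Then $q=r/\sigma^2$, extended by zero, gives a splitting. For instance, for every Borel set $A\subseteq[1,2]$ the equation
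\[
dX_t=\big(\mathbf 1_A(X_t)-X_t\big)\,dt+X_t\,dW_t
\]
has a unique strong solution, and \eqref{eq:scheme} converges with order $1/2$, provided $g$, $g'$, and $h$ are evaluated exactly.
\end{example}

\end{document}
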